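\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{point}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Vector Trifference via Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code $\mc C\subseteq (S^2)^n$ is \emph{vector trifferent} if every three of its words are mutually orthogonal in some coordinate. Bhandari and Khetan proved that such a code has at most $(\sqrt2+o(1))(3/2)^n$ words, and Della Fiore lowered the constant to $1$. Both arguments expand a pair count over all subsets of the coordinates, prove a geometric inequality for each subset, and finish with binomial tail estimates.

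We give a one-page proof of
\[
  |\mc C|\le (1+o(1))\cdot(3/2)^n
\]
that needs none of these steps. It attaches a projection to each codeword, subtracts a small perturbation of that projection, and applies the Cauchy--Schwarz inequality once. The only geometry involved is a computation with $3\times3$ matrices.
\end{abstract}

\section{Introduction}

This note concerns a geometric version of the following notion.

\begin{definition}[Trifferent Codes]
A set $\mc C\subseteq\{0,1,2\}^n$ is a \emph{trifferent code} of block length $n$ if every three distinct words $x,y,z\in\mc C$ satisfy $\{x_i,y_i,z_i\}=\{0,1,2\}$ for some $i\in[n]$.
\end{definition}

Elias~\cite{Elias} met these codes in zero-error list decoding and bounded their size by $2\cdot(3/2)^n$. The constant was reduced by computer search~\cite{DGP,Kurz}. Bhandari and Khetan then saved a factor of order $n^{2/5}$~\cite{BK24}, and recently one of order $n^{1/2}$~\cite{BK26}. The lower bounds are exponentially smaller: the base $(9/5)^{1/4}$ of K\"orner and Marton~\cite{KM} has only just been improved~\cite{YZ,BK26}.

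In~\cite{BK25}, Bhandari and Khetan replaced the three symbols by the unit sphere $S^2\subset\R^3$.

\begin{definition}[Vector Trifferent Codes]
A set $\mc C\subseteq(S^2)^n$ is a \emph{vector trifferent code} of block length $n$ if for every three distinct words $x,y,z\in\mc C$ some triple $x_i,y_i,z_i$ is an orthonormal basis of $\R^3$.
\end{definition}

The orthogonality graph of $S^2$ is not $3$-colorable (see~\cite{GZ}), so the discrete bounds cannot be imported by coloring the alphabet. We know of two earlier proofs that the base $3/2$ persists.

\begin{enumerate}
\item The main theorem of~\cite{BK25} is the bound $(\sqrt2+o(1))(3/2)^n$. Its proof assigns a subspace of $(\R^3)^{\otimes n}$ to each pair of codewords and shows that these subspaces form a direct sum. Their total dimension is expanded over the subsets $S\subseteq[n]$. Each term is bounded below by a Tur\'an-type theorem, and the sum is cut at a threshold on $|S|$ and estimated with a Chernoff bound.

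\item Della Fiore~\cite{DF} obtains $(1+o(1))(3/2)^n$. He replaces the direct sum by a packing of binary boxes, built from two-colorings of the great circles $S^2\cap x_i^\perp$. He keeps the expansion over subsets, applies the Welch bound~\cite{Welch} to each subset, and cuts the sum at $|S|=\log_3|\mc C|$, which leaves two binomial tails to estimate.
\end{enumerate}

We give a shorter proof of the stronger of these two bounds. In particular, it proves the main theorem of~\cite{BK25}.

\begin{theorem}[Main Result]\label{thm:main}
Every vector trifferent code $\mc C$ of block length $n$ satisfies
\[
  |\mc C|\le(1+o(1))\left(\frac32\right)^n\qquad\text{as } n\to\infty .
\]
\end{theorem}

The proof is in Section~\ref{sec:proof} and relies only on the elementary facts of Section~\ref{sec:prelim}. Section~\ref{sec:discrete} explains what it says about ternary codes.

\begin{point}\textbf{Proof overview.}
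Let $m=|\mc C|$. Let $P_x$ be the orthogonal projection of $(\R^3)^{\otimes n}$ onto $\bigotimes_i x_i^\perp$, and let $P=\sum_{x\in\mc C}P_x$, so that $\tr P=m2^n$.
\begin{enumerate}
\item \textbf{Triple products vanish.} For distinct codewords we have $P_xP_yP_z=0$. Expanding $\tr P^3$ then gives $\tr P^2\le 2m2^n$. By Cauchy--Schwarz this already implies $m\le2\cdot(3/2)^n$.

\item \textbf{Subtracting a perturbation.} Half of the quantity $2m2^n$ is spent on the diagonal terms $\tr P_x^2$. To cancel them, we change the eigenvalue $0$ to $-\eps$ in every tensor factor and call the resulting sum $Q$. If $n\eps^2\to0$, then $\tr(P-Q)^2\le(1+o(1))m2^n$.

\item \textbf{Cauchy--Schwarz.} If also $n\eps\to\infty$, then $\tr Q$ is negligible next to $\tr P$. Applying Cauchy--Schwarz to $P-Q$ instead of $P$ therefore saves the factor $2$.
\end{enumerate}
\end{point}

\begin{point}\textbf{Discussion \& Open Questions.}
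The constant $1$ is due to Della Fiore; only the proof is new. The use of $(\R^3)^{\otimes n}$ comes from~\cite{BK25}, where our $P_x$ would be written $P_{x,x}$. The inequality of Step~1 is equivalent to~\cite[Lemma~4]{DF}, which is proved there by coloring and box packing. Inequality~\eqref{eq:cs} below is the standard device behind the Welch bound, and tuning a positive definite kernel to bound a code goes back to Delsarte~\cite{Delsarte}. Our contributions are the derivation of Step~1 from the cubic trace and, mainly, the matrix $Q$, which replaces the expansion over subsets and everything that follows it.

The polynomial savings known for ternary codes come from configurations of more than three codewords, which our argument does not examine. The following part of a question in~\cite{BK25} thus remains open.
\begin{quote}
\emph{Is the size of a vector trifferent code $O(n^{-c}(3/2)^n)$ for some $c>0$?}
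\end{quote}
\end{point}

\section{Technical Preliminaries}\label{sec:prelim}

\begin{point}\textbf{Notation.}
For real symmetric $N\times N$ matrices we use the Euclidean inner product $\ip AB=\tr(AB)$ and its norm $\|A\|$. Since $\tr A=\ip AI$, Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
  (\tr A)^2\le N\,\|A\|^2 .
\end{equation}
Tensor products of matrices multiply factor by factor, and $\tr\bigotimes_iA_i=\prod_i\tr A_i$. Hence $\ip{\bigotimes_iA_i}{\bigotimes_iB_i}=\prod_i\ip{A_i}{B_i}$.

Given $0<\eps\le1/2$ and $u\in S^2$, put
\[
  p_u=I-uu^{\mathsf T},\qquad q_u=I-(1+\eps)\,uu^{\mathsf T}.
\]
Thus $p_u$ is the orthogonal projection onto $u^\perp$, and $\tr p_u=\ip{p_u}{q_u}=2$, while $\tr q_u=2-\eps$.
\end{point}

\begin{lemma}[A Single Coordinate]\label{lem:one}
Let $u,v,w\in S^2$.
\begin{enumerate}
\item[(a)] If $u,v,w$ are mutually orthogonal, then $p_up_vp_w=0$.
\item[(b)] We always have $0\le\ip{q_u}{q_v}\le(1+\eps^2/2)\,\ip{p_u}{q_v}$.
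\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the basis $u,v,w$ the three matrices are diagonal, with diagonals $(0,1,1)$, $(1,0,1)$ and $(1,1,0)$.

(b) Let $t=\ip uv^2\in[0,1]$. Since $\ip{I-a\,uu^{\mathsf T}}{I-b\,vv^{\mathsf T}}=3-a-b+abt$, we have
\[
  \ip{q_u}{q_v}=(1-2\eps)(1-t)+(2+\eps^2)\,t,
  \qquad
  \ip{p_u}{q_v}=(1-\eps)(1-t)+2t .
\]
Now compare the coefficients of $1-t$ and of $t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Subsets of $\mc C$ are vector trifferent, so we may assume that $m=|\mc C|$ is finite and positive. Let $n\ge3$ and $\eps=n^{-2/3}\le1/2$. Define the symmetric $3^n\times3^n$ matrices
\[
  P_x=\bigotimes_{i=1}^np_{x_i},\qquad
  Q_x=\bigotimes_{i=1}^nq_{x_i},\qquad
  P=\sum_{x\in\mc C}P_x,\qquad
  Q=\sum_{x\in\mc C}Q_x .
\]
Each $P_x$ is an orthogonal projection. Also $\tr P=m2^n$ and $\tr Q=m(2-\eps)^n$.

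\medskip\noindent\emph{Step 1.}
Expand $\tr P^3=\sum_{x,y,z}\tr(P_xP_yP_z)$. The terms with $x,y,z$ distinct vanish, by vector trifference and Lemma~\ref{lem:one}(a). The terms with $x=y=z$ add up to $\tr P$. Each of the three patterns with exactly two equal words contributes $\sum_{x\ne y}\tr(P_xP_y)=\|P\|^2-\tr P$. Hence $\tr P^3=3\|P\|^2-2\tr P$. As $P$ is positive semidefinite,
\begin{equation}\label{eq:cubic}
  0\le\tr\bigl(P(P-2I)^2\bigr)=\tr P^3-4\|P\|^2+4\tr P=2m2^n-\|P\|^2 .
\end{equation}

\medskip\noindent\emph{Step 2.}
Let $\rho=(1+\eps^2/2)^n\le\exp(n^{-1/3}/2)<2$. Multiplying Lemma~\ref{lem:one}(b) over the coordinates gives
\[
  0\le\ip{Q_x}{Q_y}\le\rho\,\ip{P_x}{Q_y}\qquad\text{for all }x,y\in\mc C .
\]
Summing, we get $\|Q\|^2\le\rho\ip PQ$. Since every $\ip{P_x}{Q_y}$ is nonnegative, we also get $\ip PQ\ge\sum_x\ip{P_x}{Q_x}=m2^n$. Together with~\eqref{eq:cubic}, this yields
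\[
  \|P-Q\|^2\le\|P\|^2-(2-\rho)\ip PQ\le2m2^n-(2-\rho)\,m2^n=\rho\,m2^n .
\]

\medskip\noindent\emph{Step 3.}
Inequality~\eqref{eq:cs} for $A=P-Q$ now gives $m^2\bigl(2^n-(2-\eps)^n\bigr)^2\le3^n\rho\,m2^n$, that is,
\[
  m\le\frac{\rho}{\bigl(1-(1-\eps/2)^n\bigr)^2}\left(\frac32\right)^n .
\]
As $n\to\infty$ we have $\rho\to1$ and $(1-\eps/2)^n\le\exp(-n^{1/3}/2)\to0$. The theorem follows.
\end{proof}

\section{Reading the Proof in the Discrete Setting}\label{sec:discrete}

This section is only commentary on the proof. Regard a trifferent code as a vector trifferent code by identifying $0,1,2$ with the standard basis of $\R^3$. All our matrices are then diagonal, with rows indexed by $v\in\{0,1,2\}^n$. If $h_r(v)$ counts the codewords that agree with $v$ in exactly $r$ coordinates, then
\[
  P_{vv}=h_0(v),\qquad (P-Q)_{vv}=\eps\,h_1(v)-\eps^2h_2(v)+\eps^3h_3(v)-\cdots .
\]

Elias's bound comes from averaging $h_0(v)\le2$ over $v$. That inequality can be written as $P(P-I)(P-2I)=0$. Step~1 shows that the trace of this identity survives for vector codes, where the $P_x$ need not commute.

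In $P-Q$ the count $h_0$ has cancelled, and what remains are the codewords that meet $v$. The idea of looking at $h_r$ for $r\ge1$ is from~\cite{BK24}, where such counts are bounded by extremal graph theory. Here their role is to spread each codeword thinly over many entries. The matrix $P_x-Q_x$ has trace $2^n-(2-\eps)^n\sim2^n$, essentially that of $P_x$, but its squared norm is only $(2+\eps^2)^n-2^n=o(2^n)$. This is why the diagonal terms no longer cost anything.

\end{document}
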